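\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
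\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Associated varieties of simple modules]{On associated varieties of simple modules and primitive ideals for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duflo and Serganova bounded the associated variety $X_M$ of a module over a Lie superalgebra by its degree of atypicality $k$. The bound is attained by finite-dimensional simple modules. We study simple modules with no finiteness assumption.

We prove that every simple $\gl(m|n)$-module has depth $k$, so that $k$ can always be recovered from iterated cohomology of odd elements. In particular, such a module is typical iff $X_M=\{0\}$, iff it has finite projective dimension.

To a primitive ideal $I$ of any quasi-reductive Lie superalgebra we attach a cone $X_I$. We prove that, up to conjugation, it is the smallest associated variety of a simple module with annihilator $I$. For $\gl(m|n)$ it contains elements of rank $k$ when $U(\g)/I$ has maximal Gelfand--Kirillov dimension. This fails in general: for any $k$, the rank may stay at most $2$ for $\gl(m|n)$ and at most $1$ for $\osp(m|2n)$.
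\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about associated varieties of arbitrary simple modules over a Lie superalgebra $\g$. The associated variety $X_M$ was introduced by Duflo and Serganova \cite{DS}. It consists of the self-commuting odd elements which have non-zero cohomology on $M$.

One of the two main theorems of \cite{DS} applies to all modules: if $M$ has a central character of atypicality $k$, then the elements of $X_M$ have rank at most $k$. The other says that this bound is exact for finite-dimensional simple $\gl(m|n)$-modules. For the remaining contragredient superalgebras this was conjectured in \cite{DS} and proved in \cite{Se,Ma}; see the survey \cite{GHSS}.

Earlier results on infinite-dimensional modules concern special classes. Coulembier and Serganova \cite{CS} showed that a module in the category $\mathcal O$ of $\gl(m|n)$ has finite projective dimension iff $X_M=\{0\}$; see also \cite{CM2}. Schmidt \cite{Sc} studied unitarizable modules. Gorelik \cite{Go2} defined the depth of a module by iterating the cohomology, and singled out the blocks in which all simple modules have the same depth.

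We show that depth and rank, which agree for finite-dimensional simple modules, behave differently in general. For $\gl(m|n)$ the depth equals $k$ for \emph{every} simple module. The rank is not determined even by the annihilator, so the conjecture of \cite{DS} does not extend to all simple modules. However, each primitive ideal has a smallest associated variety, which can be read off from the primitive quotient.

The picture is not complete. We have no combinatorial formula for this smallest variety. For $\osp(m|2n)$ with $m>2$, and for the exceptional superalgebras, we prove no lower bound in terms of $k$.

The paper is arranged as follows. Section 2 defines the variety of a primitive ideal, and Section 3 has two lemmas on modules of countable dimension. The main theorems are stated in Section 4. Section 5 proves the theorem on depth, and Section 6 applies the method to projective dimension. Sections 7 and 8 construct the smallest variety. Section 9 treats ideals of maximal Gelfand--Kirillov dimension, and Section 10 gives the counterexamples.

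\section{Definition and basic properties}

Throughout, $\g=\g_0\oplus\g_1$ is a finite-dimensional complex Lie superalgebra which is \emph{quasi-reductive}. By this we mean that $\g_0$ is the Lie algebra of a connected reductive group $G_0$, and the adjoint action on $\g$ integrates to $G_0$. Modules over $\g$ and ideals of $U(\g)$ are $\mathbb Z_2$-graded. We write $Z(\g)$ and $Z(\g_0)$ for the centers of the enveloping algebras, and $\s=[\g_0,\g_0]$. As in \cite{DS}, put
\[
X=\{x\in\g_1\mid [x,x]=0\},\qquad M_x=\Ker x/xM,\qquad X_M=\{x\in X\mid M_x\ne0\}.
\]
The subspace $[x,\g]$ acts on $M_x$ by zero, and $M_x$ is a module over the Lie superalgebra $\g_x$. If $M$ is infinite-dimensional, $X_M$ need not be $G_0$-invariant, so we also consider $G_0X_M$.

\begin{definition}
Let $I$ be a primitive ideal of $U(\g)$, and let $\g$ act on $A=U(\g)/I$ by left multiplication. Then $A_x$ is a right $A$-module. Put
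\[
X_I=\{x\in X\mid A_x\text{ is a faithful right $A$-module}\}.
\]
\end{definition}

This is a $G_0$-invariant cone. If $I$ annihilates a finite-dimensional simple module $L$, then $X_I=X_L$.

Call a module \emph{admissible} if its dimension is at most countable and it is killed by an ideal of finite codimension in $Z(\g_0)$. Admissibility is preserved by tensoring with finite-dimensional $\g_0$-modules \cite{Ko1}.

A \emph{Harish-Chandra bimodule} is a finitely generated $U(\s)$-bimodule $B$ on which the adjoint action is locally finite. Its classical associated variety $\mathcal V(B)\subset\s^*$ is the variety of its left annihilator, and also of its right annihilator.

\begin{lemma}\label{simple}
Let $L$ be a simple $\g$-module, $I=\Ann L$ and $A=U(\g)/I$.
\begin{enumerate}
\item $L$ is admissible.
\item $A$ is a Harish-Chandra bimodule, and $\mathcal V(A)$ is the closure of a nilpotent orbit $\OO_I$. It is also the variety of $\Ann_{U(\s)}N$, for any simple $\g_0$-quotient $N$ of $L$.
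\item $A$ is semiprime, and $\mathcal V(A/J)\neq\overline{\OO}_I$ for every non-zero ideal $J$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is finitely generated over $U(\g_0)$, it has a simple $\g_0$-quotient $N$, and $Z(\g_0)$ acts on $N$ by scalars. By adjunction $L$ embeds in the module coinduced from $N$. As a $\g_0$-module the latter is $\Lambda(\g_1)^*\otimes N$. This gives (1).

It follows that $A$ is finitely generated over $U(\s)$. Tensoring with a finite-dimensional module does not enlarge the variety of the annihilator. Hence the annihilators of $L$ and $N$ in $U(\s)$ have the same variety. It is an orbit closure by \cite{Jo}, which gives (2).

A product of non-zero ideals of $A$ is non-zero, since each of them maps $L$ onto $L$. The nilradical of the noetherian ring $A$ is stable under the parity automorphism, so it is graded and hence zero. The annihilator of $J$ is zero too, so $J$ contains a regular element $t$ by Goldie's theorem. The left $U(\s)$-modules $At$ and $A$ are isomorphic and so have the same multiplicity. Hence $A/At$, and its quotient $A/J$, have smaller Gelfand--Kirillov dimension than $A$.
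\end{proof}

\section{Localization and free modules}

Rank varieties of infinite-dimensional modules usually require points over extension fields \cite{BCR}. In countable dimension over $\CC$, closed points are enough.

\begin{lemma}\label{fiber}
Let $Y$ be a smooth affine variety. Let $F$ be a free $\CC[Y]$-module of at most countable rank, with an endomorphism $\partial$ such that $\partial^2=0$. Then $(F,\partial)$ is exact iff its fibers at all closed points are exact.
\end{lemma}

\begin{proof}
Exactness is preserved by localization and by taking the quotient by a non-zero-divisor. Using a regular system of parameters we get one implication.

Conversely, $Y$ and $\partial$ are defined over a countable subfield $K\subset\CC$. Write $F=F'\otimes_K\CC$, where $F'$ is free over $R=K[Y]$. The residue field $\kappa(\mathfrak p)$ of any prime of $R$ embeds in $\CC$ over $K$. Hence $F'\otimes\kappa(\mathfrak p)$ is exact.

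Suppose that $F'$ is not exact, and take an ideal $\mathfrak p$ maximal among those for which $F'/\mathfrak pF'$ is not exact. For $f\notin\mathfrak p$ tensor $F'$ with
\[
0\to R/(\mathfrak p:f)\xrightarrow{f}R/\mathfrak p\to R/(\mathfrak p+Rf)\to0 .
\]
By maximality $(\mathfrak p:f)=\mathfrak p$, and $f$ acts bijectively on the cohomology of $F'/\mathfrak pF'$. So $\mathfrak p$ is prime, and this cohomology equals that of $F'\otimes\kappa(\mathfrak p)$, which is zero. This is a contradiction.
\end{proof}

Fix $x\in X$. For a $\g$-module $M$ put
\[
\mathcal C(M)=\CC[G_0]\otimes M,\qquad (\partial\varphi)(g)=\Ad_g(x)\,\varphi(g).
\]
Let $G_0$ act on $\CC[G_0]$ by left translations. Then $\partial$ commutes with the diagonal action of $\g_0$.

\begin{corollary}\label{orbit}
Let $M$ have at most countable dimension. Then $\mathcal C(M)$ is exact iff $G_0x\cap X_M=\varnothing$.
\end{corollary}

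The next statement is a version of Dade's lemma; compare \cite{BCR}.

\begin{lemma}\label{free}
Let $E$ be a vector space of dimension $d$, and let $M$ be a $\Lambda(E)$-module of at most countable dimension. If $M_x=0$ for all non-zero $x\in E$, then $M$ is free.
\end{lemma}

\begin{proof}
On $\mathbb P(E)$ the tautological element of $E$ defines a complex of sheaves $M\otimes\mathcal O(j)$, $j\in\mathbb Z$. It is exact by Lemma~\ref{fiber}. Let $\mathcal Z^j$ be its sheaves of cycles. Since $H^i(\mathcal O(-i))=0$ for $0<i<d$, we get embeddings
\[
H^1(\mathcal Z^0)\subset H^2(\mathcal Z^{-1})\subset\dots\subset H^d(\mathcal Z^{1-d})=0 .
\]
So the complex of global sections $S(E^*)\otimes M$ is exact in degree $1$. This says that $\operatorname{Ext}^1_{\Lambda(E)}(\CC,M)=0$. Therefore $M$ is injective, and hence free.
\end{proof}

\section{Central character and the main theorems}

Let $\g$ be $\gl(m|n)$ or $\osp(m|2n)$. A module \emph{has central character} $\chi$ if each $z\in Z(\g)$ acts on it by the scalar $\chi(z)$. Every simple module has one. For $\chi=\chi_\lambda$, the \emph{degree of atypicality} is the maximal number of linearly independent, mutually orthogonal isotropic roots orthogonal to $\lambda+\rho$.

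The \emph{rank} of $x\in X$ is its rank as an operator on $\CC^{m|n}$ for $\gl(m|n)$, and as an element of $\CC^m\otimes\CC^{2n}$ for $\osp(m|2n)$. The elements of rank at most $k$ form $\bar X_k$.

The cohomology of $\ad x$ on $U(\g)$ is $U(\g_x)$. This gives a homomorphism $\eta_x:Z(\g)\to Z(\g_x)$, which vanishes on $Z(\g)\cap[x,U(\g)]$. We use the following facts from \cite[Section 6]{DS}; see also \cite{GHSS}.

\begin{lemma}\label{center}
Let $x\in X$ have rank $r$.
\begin{enumerate}
\item Any $z\in Z(\g)$ acts on $M_x$ as $\eta_x(z)$.
\item A central character of atypicality $k$ has the form $\chi'\circ\eta_x$ iff $r\le k$. In that case $\chi'$ has atypicality $k-r$.
\item For $\g=\gl(m|n)$ we have $\g_x\cong\gl(m-r|n-r)$, and $\eta_x$ is surjective.
\end{enumerate}
\end{lemma}

In particular $X_M\subset\bar X_k$ if $M$ has a central character of atypicality $k$.

For $\g=\gl(V)$, $V=V_0\oplus V_1=\CC^{m|n}$, we use the grading
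\[
\g=\g(-1)\oplus\g_0\oplus\g(1),\qquad \g(1)=\Hom(V_1,V_0),\quad \g(-1)=\Hom(V_0,V_1),
\]
and write $x=x^++x^-$ with $x^\pm\in\g(\pm1)$. The isomorphism $\gl(m|n)\cong\gl(n|m)$ exchanges $\g(1)$ and $\g(-1)$, so it is enough to prove a statement for one sign.

Following Gorelik \cite{Go2}, the \emph{depth} of $M\neq0$ is the maximum of $\rank x_1+\dots+\rank x_s$ over all sequences of self-commuting odd elements $x_1\in\g$, $x_2\in\g_{x_1},\dots$ such that $(\dots(M_{x_1})_{x_2}\dots)_{x_s}\neq0$.

\begin{theorem}\label{thdepth}
Let $M$ be a non-zero admissible $\gl(m|n)$-module which has a central character of atypicality $k$. Then $M$ has depth $k$. In particular, the depth of every simple $\gl(m|n)$-module equals its degree of atypicality.
\end{theorem}

\begin{theorem}\label{thmin}
Let $\g$ be any quasi-reductive Lie superalgebra, and let $I$ be a primitive ideal of $U(\g)$.
\begin{enumerate}
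\item $X_I\subset G_0X_M$ for every finitely generated module $M$ with annihilator $I$.
\item There is a simple module $L$ with annihilator $I$ such that $G_0X_L=X_I$.
\end{enumerate}
\end{theorem}

Finite-dimensional modules correspond to $\OO_I=\{0\}$. The next theorem deals with the opposite extreme, in which $U(\g)/I$ has maximal Gelfand--Kirillov dimension.

\begin{theorem}\label{thlarge}
Let $L$ be a simple $\gl(m|n)$-module of atypicality $k$ with annihilator $I$. If $\OO_I$ is the regular orbit, then
\[
G_0X_L\cap\g(\pm1)=X_I\cap\g(\pm1)=\bar X_k\cap\g(\pm1).
\]
\end{theorem}

Between the two extremes the equality can fail.

\begin{theorem}\label{thfail}
Let $k$ be any integer between $0$ and the defect of $\g$.
\begin{enumerate}
\item For $\g=\gl(m|n)$ there is a simple module $L$ of atypicality $k$ such that $\rank x^\pm\le1$ for all $x\in X_L$. In particular $X_L\subset\bar X_2$.
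\item For $\g=\osp(m|2n)$, $m\ge4$, there is a simple module $L$ of atypicality $k$ such that $X_L\subset\bar X_1$.
\item For $\g=\gl(k|k)$ there are simple modules $L$ and $L'$ with the same annihilator, such that $L$ is as in (1) and $X_{L'}$ contains an element of $\g(1)$ of rank $k$.
\end{enumerate}
\end{theorem}

\begin{conjecture}
Over any finite-dimensional contragredient Lie superalgebra, the depth of a simple module equals its degree of atypicality.
\end{conjecture}

\section{The structure of a fiber and the proof of Theorem \ref{thdepth}}

In this section $\g=\gl(m|n)$ and $d=mn$. We first find a non-zero point of $X_M$, and then show that the argument can be repeated for the fiber at this point.

Let $D_\pm\in U(\g)$ be the product of the elements of a basis of $\g(\pm1)$. We use a classical construction of central elements; see \cite{Go1} for its general form.

\begin{lemma}\label{higman}
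The vector $\tau=D_-D_+\otimes1$ of $T=U(\g)\otimes_{U(\g_0)}\CC$ is $\g$-invariant. For $u\in Z(\g_0)$, the element $z(u)=\ad(D_-D_+)(u)$ lies in $Z(\g)$, and every atypical central character vanishes on it.
\end{lemma}

\begin{proof}
For a $\g_0$-module $N$ let $K(N)=U(\g)\otimes_{U(\g_0\oplus\g(1))}N$ be the Kac module. The dual $K(\CC)^*$ is freely generated over $\Lambda(\g(-1))$ by its component of highest degree, which is isomorphic to $\Lambda^d\g(1)$. Hence $K(\CC)^*\cong K(\Lambda^d\g(1))$. Applying $D_-$ to the generator gives a multiple of the invariant functional $K(\CC)\to\CC$. The vector $D_+\otimes1\in T$ generates a quotient of $K(\Lambda^d\g(1))$, so $\tau$ is invariant.

There is a homomorphism from $T$ to the adjoint module $U(\g)$ with $1\otimes1\mapsto u$. It sends $\tau$ to $z(u)$, so $z(u)$ is central. Choose the basis of $\g(-1)$ so that its first element $y$ has rank one. Then $z(u)\in[y,U(\g)]$, so $\eta_y(z(u))=0$. Now apply Lemma~\ref{center}(2).
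\end{proof}

Let $h\in\g_0$ be the identity of $V_0$. It is central in $\g_0$ and acts on $\g(\pm1)$ by $\pm1$. A non-zero admissible module $M$ is a finite sum of generalized eigenspaces $M(a)$ of $h$. Choose an eigenvalue $c$ with maximal real part. Let $\pi\in Z(\g_0)$ be a polynomial in $h$ which acts on $M$ as the projection onto $M(c)$.

\begin{lemma}\label{action}
The element $z(\pi)$ acts on $M(c-d)$ as $\pm D_-D_+$.
\end{lemma}

\begin{proof}
Since $\g(1)M(c)=0$, the element $\ad(D_+)(\pi)$ acts on $M$ as $\pm\pi D_+$. So $z(\pi)$ acts as a sum of terms $\pm y'\pi D_+y''$, where $y'$ and $y''$ are complementary monomials in the basis of $\g(-1)$. If $y''\neq1$, then $D_+y''$ maps $M(c-d)$ to some $M(c-j)$ with $j>0$, which $\pi$ kills. Only the term with $y''=1$ remains.
\end{proof}

\begin{corollary}\label{nonzero}
Let $M\neq0$ be admissible with an atypical central character. Then $X_M$ contains a non-zero element of $\g(1)$ or of $\g(-1)$.
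\end{corollary}

\begin{proof}
Otherwise $M$ is free over $\Lambda(\g(1))$ and over $\Lambda(\g(-1))$, by Lemma~\ref{free}. The first property shows that the vectors killed by $\g(1)$ lie in $D_+M$. Hence $M(c)=D_+M(c-d)$. The second shows that $\Ker D_-=\g(-1)M$, which meets $M(c)$ trivially. So $z(\pi)M\neq0$ by Lemma~\ref{action}. This contradicts Lemma~\ref{higman}.
\end{proof}

Now let $x\in\g(1)$ have rank $r$. Choose decompositions $V_i=V_i'\oplus V_i''$ such that $x$ kills $V_1''$ and maps $V_1'$ isomorphically onto $V_0'$. Then $\g_x=\gl(V'')$. Put
\begin{equation}\label{parabolic}
\begin{aligned}
\n&=\Hom(V_0'',V_0')\oplus\Hom(V_1',V_1''),\\
\fl&=\gl(V_0')\oplus\gl(V_1')\oplus(\g_x)_0 .
\end{aligned}
\end{equation}
Then $\fl\oplus\n$ is a parabolic subalgebra of $\g_0$ with abelian nilradical $\n$. Identify $V_1'$ with $V_0'$ by $x$. Computing $xy+yx$ for $y\in\g(-1)$ gives
\begin{equation}\label{bracket}
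[x,\g(-1)]=\gl(r)\oplus\n ,
\end{equation}
where $\gl(r)$ is embedded diagonally in $\gl(V_0')\oplus\gl(V_1')$.

\begin{lemma}\label{admissible}
If $M$ is admissible and $x\in\g(\pm1)$, then $M_x$ is an admissible $\g_x$-module.
\end{lemma}

\begin{proof}
Let $x\in\g(1)$. Splitting $M$ into summands, we may assume that the eigenvalues of $h$ differ by integers. Then $C=(M,x)$ is a bounded complex of modules over $(\g_x)_0\oplus\n$. By \eqref{bracket}, $\n$ acts by zero on its cohomology groups $H^j$.

For any such complex $C'$, let $\mathbb H(C')$ be the cohomology of the total complex $\Lambda(\n)\otimes C'$ of $\n$-chains, with $\Lambda^i(\n)$ in degree $-i$. Below, ``admissible'' refers to $(\g_x)_0$. This property is preserved by subquotients and extensions.

By the Casselman--Osborne theorem \cite{CO}, $Z(\g_0)$ acts on $H_*(\n,M)$ through the Harish-Chandra homomorphism $Z(\g_0)\to Z(\fl)$. Since $Z(\fl)$ is finite over the image, $H_*(\n,M)$ is admissible. Now $\mathbb H(C)$ has a finite filtration whose quotients are subquotients of $H_*(\n,M)$. So it is admissible too.

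Suppose that some $H^j$ is not admissible, and take the largest such $j$. Consider the canonical truncations $C_{\le j}$ and $C_{>j}=C/C_{\le j}$. The module $\mathbb H(C_{>j})$ is filtered by subquotients of $\Lambda(\n)\otimes H^i$ with $i>j$, so it is admissible. By the long exact sequence, so is $\mathbb H(C_{\le j})$. But its component of degree $j$ is $H^j/\n H^j=H^j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdepth}]
If $x$ has rank $r$ and $M_x\neq0$, then $M_x$ has a central character of atypicality $k-r$, by Lemma~\ref{center}. Hence the depth is at most $k$.

We prove the opposite inequality by induction on $k$. If $k>0$, Corollary~\ref{nonzero} gives $x\in\g(\pm1)$ of rank $r>0$ with $M_x\neq0$. By Lemma~\ref{admissible} the induction hypothesis applies to $M_x$. So $M_x$ has depth $k-r$, and $M$ has depth at least $k$. Simple modules are admissible by Lemma~\ref{simple}.
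\end{proof}

\begin{example}
Admissibility cannot be replaced by finite generation. Let $\g=\gl(1|1)$ and $M=M_0\oplus M_1$, with $M_0=M_1=\CC[h]$. Let the identity matrix act by zero. Let the basis vectors of $\g(\pm1)$ kill $M_1$ and send $f(h)\in M_0$ to $f(h\mp1)\in M_1$. Then $M$ has the central character of the trivial module, but $X_M=\{0\}$.
\end{example}

\section{Application to projective dimension}

We keep $\g=\gl(m|n)$. For a simple module $L$ we call $L(c)$ the \emph{top} of $L$. The following lemma is known; see \cite{CM1}.

\begin{lemma}\label{top}
The top $N$ of a simple module $L$ is a simple $\g_0$-module, and $L=\Lambda(\g(-1))N$. Every simple $\g_0$-module $N$ is the top of a simple module $L(N)$. The ideal $\Ann L(N)$ depends only on $\Ann N$.
\end{lemma}

\begin{proof}
A non-zero graded $\g_0$-submodule $N'\subset N$ generates $\Lambda(\g(-1))N'$, which must be $L$. Comparing eigenvalues of $h$ gives $N'=N$. For $L(N)$ take the quotient of $K(N)$ by the largest submodule which meets $N$ trivially.

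Let $p:U(\g)\to U(\g_0)$ be the projection along $\g(-1)U(\g)+U(\g)\g(1)$. A vector $v\in L(N)$ is zero iff $\pi U(\g)v=0$. Hence $u$ kills $L(N)$ iff $p(U(\g)uU(\g))\subset\Ann N$.
\end{proof}

\begin{theorem}\label{thproj}
For a simple $\gl(m|n)$-module $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is typical;
\item $X_L=\{0\}$;
\item $X_L\cap\g(1)=\{0\}$ or $X_L\cap\g(-1)=\{0\}$;
\item $L$ is a direct summand of $U(\g)\otimes_{U(\g_0)}L$;
\item $L$ has finite projective dimension over $U(\g)$.
\end{enumerate}
\end{theorem}

For related criteria for finite-dimensional modules and in category $\mathcal O$, see \cite{BKN,CS,CM2}.

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear from Lemma~\ref{center}.

Assume (3), say $X_L\cap\g(-1)=\{0\}$. By Lemma~\ref{free}, $L$ is free over $\Lambda(\g(-1))$, so $D_-N\neq0$. This $\g_0$-submodule is killed by $\g(-1)$. Hence $L=\Lambda(\g(1))D_-N$, and so $N=D_+L(c-d)$. By Lemma~\ref{action}, $z(\pi)$ acts on $L$ by a non-zero scalar. Lemma~\ref{higman} now gives (1). Moreover, $z(\pi)$ is the composition of the homomorphisms
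\[
L\to T\otimes L,\quad v\mapsto\tau\otimes v,\qquad
T\otimes L\to L,\quad (u\otimes1)\otimes v\mapsto\ad(u)(\pi)\,v .
\]
Since $T\otimes L\cong U(\g)\otimes_{U(\g_0)}L$, we get (4).

Next, (4) implies (5), because $U(\g_0)$ has finite global dimension. Finally, $U(\g)$ is free over $\Lambda(\CC x)$ for every non-zero $x\in X$, and a $\Lambda(\CC x)$-module of finite projective dimension is free. So (5) implies (2).
\end{proof}

\section{Reduction to the quotient ring}

Now $\g$ is any quasi-reductive Lie superalgebra; the case $\g=\g_0$ is allowed. Let $I$ be a primitive ideal and $A=U(\g)/I$. By Lemma~\ref{simple} and Goldie's theorem, $A$ has a semisimple two-sided quotient ring $Q$.

For a rational $G_0$-module $E$, regard $E\otimes A$ as a $(\g_0,A)$-bimodule, with the diagonal action on the left. The next lemma says that an equivariant linear system which is solvable in one finitely generated faithful module is solvable over $Q$.

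\begin{lemma}\label{transfer}
Let $\Phi:E\otimes A\to E'\otimes A$ be a homomorphism of such bimodules. Let $b\in E'\otimes A$ satisfy $\xi b=b\xi$ for all $\xi\in\g_0$. Suppose that
\[
bM\subset\Phi(E\otimes M)
\]
in $E'\otimes M$, for some finitely generated faithful $A$-module $M$. Then there is a regular element $t\in A$ such that $b\,U(\g_0)\,t\subset\Phi(E\otimes A)$.
\end{lemma}

\begin{proof}
Let $M'$ be a finite-dimensional subspace which generates $M$ over $U(\g_0)$. Choose a finite-dimensional $G_0$-submodule $F\subset E$ with $bM'\subset\Phi(F\otimes M)$. The map $v\mapsto bv$ commutes with $\g_0$, and $\Phi(F\otimes M)$ is a $\g_0$-submodule. Therefore
\begin{equation}\label{uniform}
bM\subset\Phi(F\otimes M).
\end{equation}

The restriction of $\Phi$ to $F\otimes A$ is given by a finite matrix $\Phi'$ over $A$, and $b$ by a finite column. Suppose that $b\notin\Phi'(F\otimes Q)$. Since $Q$ is semisimple, there is a row $a$ over $Q$ with $a\Phi'=0$ and $ab\neq0$. Clearing denominators on the left, we may assume that the entries of $a$ lie in $A$. Then \eqref{uniform} gives $abM=0$, although $M$ is faithful.

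So $b\in\Phi'(F\otimes Q)$, and $bt\in\Phi(E\otimes A)$ for some regular $t$. The image of $\Phi$ is stable under the left action of $\g_0$, and $U(\g_0)\,bt=b\,U(\g_0)\,t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmin}(1)]
Suppose that $x\notin G_0X_M$. Then $\mathcal C(M)$ is exact by Corollary~\ref{orbit}. The kernel of $x$ on $A$ is a finitely generated right $U(\g_0)$-module, say with generators $a_1,\dots,a_s$.

Define $b_i\in\mathcal C(A)$ by $b_i(g)=\Ad_g(a_i)$. Then $\partial b_i=0$. Also $b_i$ is $G_0$-invariant, which means that $\xi b_i=b_i\xi$ for $\xi\in\g_0$. For $v\in M$ the cycle $b_iv\in\mathcal C(M)$ is a boundary. Apply Lemma~\ref{transfer} to $\partial^{\oplus s}$ and $b=(b_1,\dots,b_s)$. We get a regular $t$ such that $b_iU(\g_0)t\subset\partial\,\mathcal C(A)$ for all $i$.

Evaluation at $g=1$ gives $a_iU(\g_0)t\subset xA$. So $t$ annihilates $A_x$, and $x\notin X_I$.
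\end{proof}

\section{Whittaker modules and the proof of Theorem \ref{thmin}}

We keep the notation of Section 7 and put $\OO=\OO_I$. To $e\in\OO$ Premet \cite{Pr} attaches a nilpotent subalgebra $\m\subset\s$, a character $\psi$ of $\m$, and a finite $W$-algebra $\mathcal W$. Put $\m_\psi=\{u-\psi(u)\mid u\in\m\}$. An $\s$-module $M$ is \emph{Whittaker} if $\m_\psi$ acts on it locally nilpotently. Let $\Wh M$ be the space of vectors killed by $\m_\psi$. Let $\Gamma$ be the centralizer of an $\mathfrak{sl}(2)$-triple containing $e$, in the simply connected group of $\s$. We use the following results.

\begin{itemize}
\item[(W1)] The functor $\Wh$ is an equivalence from Whittaker modules to $\mathcal W$-modules. A Whittaker module $M$ is generated by $\Wh M$. (Skryabin, appendix to \cite{Pr}.)
\item[(W2)] For a Harish-Chandra bimodule $B$, the module $B/B\m_\psi$ is Whittaker. The assignment $B\mapsto B_\dagger=\Wh(B/B\m_\psi)$ is an exact tensor functor to $\Gamma$-equivariant $\mathcal W$-bimodules. (Ginzburg \cite{Gi}, Losev \cite[Section 3]{Lo}.)
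\item[(W3)] Let $\mathcal V(B)\subset\overline\OO$. Then $B_\dagger$ is finite-dimensional, and it is zero iff $\mathcal V(B)\neq\overline\OO$. Every $\Gamma$-stable subbimodule of $B_\dagger$ equals $B'_\dagger$ for some subbimodule $B'\subset B$. (Losev \cite[Theorem 1.3.1]{Lo}.)
\end{itemize}

By (W1) and (W2), the functor $B\mapsto B/B\m_\psi$ is exact on Harish-Chandra bimodules and on their unions. Put $P=A/A\m_\psi$. This is a non-zero $\g$-module by (W3).

\begin{lemma}\label{faithful}
Every non-zero $A$-module which is Whittaker over $\s$ is faithful.
\end{lemma}

\begin{proof}
Let $J$ be its annihilator. A non-zero vector killed by $\m_\psi$ generates a quotient of $(A/J)/(A/J)\m_\psi$. Hence $(A/J)_\dagger\neq0$. By (W3) and Lemma~\ref{simple}(3), $J=0$.
\end{proof}

\begin{lemma}\label{small}
$X_P\subset X_I$.
\end{lemma}

\begin{proof}
Let $x\notin X_I$, and let $J\ne0$ be the right annihilator of $A_x$. It is a $G_0$-stable ideal. The automorphism $\varphi(g)\mapsto\Ad_g\varphi(g)$ of $\CC[G_0]\otimes A$ transforms $1\otimes x$ into $\partial$ and preserves $\CC[G_0]\otimes J$. Hence $J$ annihilates the cohomology $H$ of $\mathcal C(A)$ on the right.

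Both $\mathcal C(A)$ and $H$ are unions of Harish-Chandra bimodules. Those contained in $H$ have their varieties in $\mathcal V(A/J)\subsetneq\overline\OO$. So $H/H\m_\psi=0$ by (W3). By exactness, this is the cohomology of $\mathcal C(A)/\mathcal C(A)\m_\psi=\mathcal C(P)$. Corollary~\ref{orbit} gives $x\notin X_P$.
\end{proof}

\begin{lemma}\label{summand}
The module $P$ has a simple direct summand.
\end{lemma}

\begin{proof}
The space $R=A_\dagger=\Wh P=\operatorname{End}_A(P)^{op}$ is a finite-dimensional superalgebra. It acts on $P$ on the right, and on $\Wh M$ on the left for every $A$-module $M$. Its $\mathcal W$-bimodule structure comes from a homomorphism $\mathcal W\to R$, and $\Gamma$ acts on it by automorphisms.

Let $\mathfrak r$ be the Jacobson radical of $R$. It is graded and $\Gamma$-stable. So $\mathfrak r=B_\dagger$ for a subbimodule $B\subset A$, by (W3). By (W1) we have $P=U(\s)R$. Hence the $A$-submodule $P\mathfrak r$ equals $U(\s)\mathfrak r$. It is proper, and it is the image of $B$ in $P$. Writing $\bar1$ for the generator of $P$, we get
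\[
BP=BU(\s)\bar1R=B\bar1R\subset P\mathfrak r .
\]
So $B$ kills $P/P\mathfrak r$. By Lemma~\ref{faithful}, $B=0$. Thus $R$ is semisimple.

Take an even idempotent $f\in R$ such that $Rf$ is a simple graded $R$-module, and put $L=Pf$. Then $\Wh L=Rf$. If $L'\subset L$ is a non-zero submodule, then $\Wh L'$ is a non-zero graded $R$-submodule of $Rf$. So $\Wh L'=Rf$, and $L'=L$ by (W1).
\end{proof}

Let $L$ be a simple direct summand of $P$. Its annihilator is $I$ by Lemma~\ref{faithful}, and $X_L\subset X_I$ by Lemma~\ref{small}. Together with part (1) this gives $G_0X_L=X_I$. The proof of Theorem~\ref{thmin} is complete.

\section{Proof of Theorem \ref{thlarge} for $\gl(m|n)$}

Duflo and Serganova found cohomology in the top of a finite-dimensional module by using invariants of a diagonal subgroup \cite[Section 10]{DS}. We replace the existence of such invariants by a condition on the annihilator.

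\begin{lemma}\label{criterion}
Let $N$ be the top of a simple $\gl(m|n)$-module $L$, and put $A_0=U(\g_0)/\Ann N$. Let $x\in\g(1)$ and $\fa=[x,\g(-1)]$. If $A_0/\fa A_0$ is a faithful right $A_0$-module, then $x\in G_0X_L$.
\end{lemma}

\begin{proof}
Let $G_0$ act trivially on $\fa$, and define a homomorphism of bimodules
\[
\Phi:\CC[G_0]\otimes\fa\otimes A_0\to\CC[G_0]\otimes A_0,\qquad \Phi(f\otimes u\otimes a)(g)=f(g)\Ad_g(u)\,a .
\]
We have $L(c-1)=\g(-1)N$, and $g\mapsto\Ad_g$ is an invertible matrix over $\CC[G_0]$ on $\g(-1)$. So the functions $g\mapsto\Ad_g(y)v$, with $y\in\g(-1)$ and $v\in N$, generate $\CC[G_0]\otimes L(c-1)$ over $\CC[G_0]$. Since $\g(1)v=0$, the differential $\partial$ sends such a function to $g\mapsto\Ad_g([x,y])v$. Therefore the top component of the cohomology of $\mathcal C(L)$ is
\[
(\CC[G_0]\otimes N)/\Phi(\CC[G_0]\otimes\fa\otimes N).
\]

If $x\notin G_0X_L$, this is zero by Corollary~\ref{orbit}. Apply Lemma~\ref{transfer} to the Lie algebra $\g_0$, the module $N$ and $b=1\otimes1$, and evaluate at $g=1$. We get $A_0t\subset\fa A_0$ for some $t\neq0$. So $A_0/\fa A_0$ is not faithful.
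\end{proof}

Now let $L$ be as in Theorem~\ref{thlarge}, and let $1\le r\le k$. Use the standard Borel subalgebra, given by the order $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$. Let $\zeta_\lambda$ denote the character of $Z(\g_0)$ on the Verma module of highest weight $\lambda$. We use the same notation for Levi subalgebras.

Let $Z(\g_0)$ act on the top $N$ by $\zeta_\lambda$. Then $L$ has central character $\chi_\lambda$. We may permute the $\varepsilon$-coordinates and the $\delta$-coordinates of $\lambda+\rho$ without changing $\zeta_\lambda$. So we may assume that $\lambda+\rho$ is orthogonal to $\varepsilon_{m+1-i}-\delta_i$ for $i\le r$. These roots are also orthogonal to $\rho$. Hence the coordinates of $\lambda$ at $\varepsilon_{m-r+1},\dots,\varepsilon_m$ and at $\delta_1,\dots,\delta_r$ have the form
\begin{equation}\label{dual}
\mu=(\mu_1,\dots,\mu_r)\qquad\text{and}\qquad\mu^*=(-\mu_r,\dots,-\mu_1).
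\end{equation}

Let $V_0'$ and $V_1'$ be spanned by the corresponding basis vectors, and $V''$ by the others. Let $x\in\g(1)$ be an isomorphism $V_1'\to V_0'$, extended by zero. Define $\n$ and $\fl$ by \eqref{parabolic}. Note that $\n$ is spanned by negative root vectors.

By Lemma~\ref{simple}(2), the variety of $\Ann N$ is the whole nilpotent cone. The algebra $U(\g_0)/U(\g_0)\Ker\zeta_\lambda$ is a domain with the same variety, and its proper quotients have smaller varieties. Hence $\Ann N=U(\g_0)\Ker\zeta_\lambda$.

\begin{lemma}
In this situation $A_0/\fa A_0$ is faithful.
\end{lemma}

\begin{proof}
Put $B'=U(\gl(r))/U(\gl(r))\Ker\zeta_\mu$. Make it a right module over $\gl(V_0')\oplus\gl(V_1')$ by $b\cdot(u,v)=bu-vb$. The two factors act with central characters $\zeta_\mu$ and $\zeta_{\mu^*}$, and the diagonal $\gl(r)$ kills the generator $1$.

The algebra $B'$ has a faithful simple module, whose endomorphisms are scalars. By the density theorem, $B'$ is a faithful module over $B'\otimes(B')^{op}$.

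Let $B''$ be the quotient of $U((\g_x)_0)$ by the ideal generated by the kernel of the central character which $\lambda$ defines. By \eqref{dual}, the right $\fl$-module $B=B'\otimes B''$ has annihilator $U(\fl)\Ker\zeta_\lambda$. Let $\n$ act on $B$ by zero, and put
\[
\tilde B=B\otimes_{U(\fl\oplus\n)}U(\g_0).
\]

The annihilator of an induced module depends only on the annihilator of the inducing module \cite[5.1.7]{Di}. The annihilator of a Verma module is generated by the kernel of its central character \cite[8.4.3]{Di}. So in computing $\Ann\tilde B$ we may replace $B$ by a right Verma module. This gives $\Ann\tilde B=U(\g_0)\Ker\zeta_\lambda=\Ann N$.

By \eqref{bracket}, $\fa$ kills the generator $1\otimes1\otimes1$ of $\tilde B$. So $\tilde B$ is a faithful quotient of $A_0/\fa A_0$.
\end{proof}

By Lemma~\ref{criterion}, $G_0X_L$ contains all elements of $\g(1)$ of rank at most $k$. The same holds for $\g(-1)$ by symmetry, and $X_L\subset\bar X_k$ by Lemma~\ref{center}. This applies to every simple module with annihilator $I$, in particular to the one in Theorem~\ref{thmin}(2). Theorem~\ref{thlarge} follows.

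\section{Counterexamples: proof of Theorem \ref{thfail}}

Write $\g_0=\g'\oplus\g''$, where $\g'$ is $\gl(m)$ or $\mathfrak{so}(m)$, and $\g''$ is $\gl(n)$ or $\mathfrak{sp}(2n)$. Let $\mathfrak u$ be the nilradical of a Borel subalgebra of $\g''$. Let $\psi$ be a character of $\mathfrak u$ which is non-zero on each simple root vector. Note that $\psi$ is invariant under the group $\exp\mathfrak u$.

\begin{lemma}\label{bound}
Let $M$ be a $\g$-module on which $\g'$ acts locally finitely, and $u-\psi(u)$ acts locally nilpotently for all $u\in\mathfrak u$. Let $x\in X_M$. Then $\rank x^\pm\le1$ if $\g=\gl(m|n)$, and $\rank x\le1$ if $\g=\osp(m|2n)$.
\end{lemma}

\begin{proof}
Suppose that $x\in X$ violates the bound. We will find $y\in\g_1$ such that
\[
[x,y]=a+u,\qquad a\in\g'\text{ nilpotent},\quad u\in\mathfrak u,\quad\psi(u)\neq0 .
\]
Then $[x,y]$ acts bijectively on $M$ and commutes with $x$. It also acts by zero on $M_x$, so $M_x=0$.

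Let $\g=\gl(m|n)$, with $\mathfrak u$ strictly upper triangular. Suppose that $\rank x^+\geq2$. By the Bruhat decomposition, after a change of basis by an element of $\exp\mathfrak u$, the kernel of $x^+$ in $V_1$ is a coordinate subspace. It omits a basis vector $e_j$ with $j\ge2$. Then $u=E_{j-1,j}$ vanishes on this kernel, so $u=yx^+$ for some $y\in\g(-1)$. We have $[x,y]=x^+y+u$. The operator $x^+y$ is nilpotent, because $yx^+$ is.

Suppose that $\rank x^-\ge2$. In the same way we may assume that the image of $x^-$ contains some $e_i$ with $i<n$. Write $u=E_{i,i+1}=x^-y$ with $y\in\g(1)$. Then $[x,y]=yx^-+u$, and $yx^-$ is nilpotent.

Now let $\g=\osp(m|2n)$. Identify $\g'=\Lambda^2\CC^m$ and $\g''=S^2\CC^{2n}$, so that
\[
[v\otimes e,w\otimes f]=\langle e,f\rangle\,v\wedge w+(v,w)\,ef .
\]
Let $e_{\pm i}\in\CC^{2n}$ have weight $\pm\delta_i$. The simple root vectors are $e_ie_{-i-1}$ for $i<n$, and $e_ne_n$. Every basis vector other than $e_{-1}$ is a factor of one of them.

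After a change of basis by an element of $\exp\mathfrak u$, we have $x=\sum_{s\in S}v_s\otimes e_s$. Here $|S|\ge2$, and the $v_s$ form a basis of an isotropic subspace. Choose $s\in S$ and $t$ such that $u=e_se_t$ is a simple root vector. Choose $w$ with $(v_s,w)=1$ and $(v_{s'},w)=0$ for $s'\neq s$. Then
\[
[x,w\otimes e_t]=v\wedge w+u,\qquad v=\sum_{s'\in S}\langle e_{s'},e_t\rangle v_{s'} .
\]
Since $\langle e_s,e_t\rangle=0$, we have $(v,w)=0$. Also $(v,v)=0$. Hence $v\wedge w$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfail}]
(1) For each central character of $\gl(n)$ there is a simple module $Y$ generated by a vector on which $\mathfrak u$ acts by $\psi$. Its annihilator is generated by the kernel of this central character \cite{Ko2}. Let $F$ be a finite-dimensional simple $\gl(m)$-module, and put $L=L(F\otimes Y)$.

The $\delta$-coordinates of the central character of $L$ are arbitrary. So we can make the atypicality equal to $k$. As a $\g_0$-module, $L$ is a quotient of $\Lambda(\g(-1))\otimes F\otimes Y$. Hence Lemma~\ref{bound} applies.

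(2) Take the parabolic subalgebra with Levi factor $\mathfrak{so}(m)\oplus\gl(1)^n$ whose opposite nilradical has even part $\mathfrak u$. Let $M$ be induced from a finite-dimensional simple module of this Levi factor. The $\delta$-coordinates of the highest weight are arbitrary, so we can make the atypicality of $M$ equal to $k$. The dual module $M^*$ has the same atypicality by Lemma~\ref{center}(2), since $\eta_x$ commutes with the antipode.

The module $M$ is free over $U(\mathfrak u)$ and has only finitely many $\mathfrak{so}(m)$-types. So $\mathfrak{so}(m)$ acts locally finitely on $M^*$, and $M^*$ has a non-zero homogeneous vector on which $\mathfrak u$ acts by $\psi$. Let $L$ be a simple quotient of the submodule which this vector generates. Since $\mathfrak u$ is ad-nilpotent on $\g$, Lemma~\ref{bound} applies to $L$.

(3) Let $\g=\gl(k|k)$ and $\nu=\sum a_i(\varepsilon_i-\delta_i)$, where $a_1>\dots>a_k$ are integers. Take the Borel subalgebra given by the order $\varepsilon_1,\delta_1,\dots,\varepsilon_k,\delta_k$. Let $L'$ be the simple module with $\rho$-shifted highest weight $\nu$. The roots $\varepsilon_i-\delta_i$ are simple and orthogonal to $\nu$. By \cite[Lemma 6.7]{DS}, the sum of their root vectors lies in $X_{L'}$. It is an element of $\g(1)$ of rank $k$.

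One passes to the standard Borel subalgebra by odd reflections in the roots $\delta_i-\varepsilon_j$, $i<j$. None of them is orthogonal to $\nu$, so the $\rho$-shifted highest weight remains $\nu$. It is dominant for $\g'$ and antidominant for $\g''$. Thus the top of $L'$ is $F\otimes Y'$, where $F$ is finite-dimensional and $Y'$ is a simple Verma module.

Let $Y$ be as in (1), with the central character of $Y'$. Then $\Ann Y=\Ann Y'$. By Lemma~\ref{top}, $L=L(F\otimes Y)$ has the same annihilator as $L'$.
\end{proof}

\begin{remark}
Let $L$ be as in Theorem~\ref{thfail}(1), with $k\geq1$. By Theorem~\ref{thproj}, $X_L$ does contain elements of rank one in both $\g(1)$ and $\g(-1)$. So for a simple module of atypicality $k\ge1$, the maximal rank in $X_L\cap\g(1)$ lies between $1$ and $k$, and both bounds are attained.

If $k\ge3$, Theorem~\ref{thdepth} gives $x_1,\dots,x_s$ of total rank $k$ whose iterated cohomology on this $L$ is non-zero, while $L_{x_1+\dots+x_s}=0$. For finite-dimensional simple modules this cannot happen \cite{HW}.
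\end{remark}

\end{document}
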